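\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\title{Retracting sharp polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Nor\'en proved by discrete Morse theory that every subdivision of a diced
polytope into totally sharp cells supports a cellular resolution. We give a
short elementary proof. Radial projections, one for each cell, show that the
subcomplexes required to be acyclic are retracts of convex sets. The argument
also applies to polytopes that are not diced.
\end{abstract}

\section{Introduction}

Dochtermann, Joswig, and Sanyal~\cite{DJS} obtained minimal cellular
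resolutions from regular mixed subdivisions of dilated simplices, and asked
whether regularity is needed. An extension to Minkowski sums of simplices is
credited in~\cite{N} to Dochtermann, Fink, and Sanyal; see also Almousa,
Dochtermann, and Smith~\cite{ADS}. Nor\'en~\cite{N} settled the question for
fine mixed subdivisions. He deduced the answer from his main theorem,
Theorem~4.2 in~\cite{N}: any subdivision of a diced polytope $P$ into totally
sharp polytopes resolves the ideal generated by the lattice points of $P$.

The only earlier proof of this theorem that we know is the original one, which
develops a method of Engstr\"om and Nor\'en~\cite{EN}. It refines the
subdivision by the integer translates of the coordinate hyperplanes, and builds
an acyclic matching in each cell by an induction on three parameters. It then
applies the discrete Morse theory of Batzies and Welker~\cite{BW}, and analyzes
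gradient paths to identify the Morse complex with the given subdivision.

Our proof needs no refinement and no Morse theory. A sharp cell has a relative
interior point, here called a peak, at which every coordinate is less than one
away from its maximum on the cell. Consider an orthant $\{y\mid y\le b\}$ with
$b$ integral. If the cell is not contained in the orthant, then the peak lies
outside it, and points of the cell that lie in the orthant stay there when they
are pushed away from the peak. Hence the part of $P$ in the orthant, which is
convex, retracts onto the union of the cells contained in the orthant. This
gives Theorem~\ref{thm:main}, which contains Nor\'en's theorem.

The same convex set is used for the refined subdivision in Section~4
of~\cite{EN} and in~\cite{N}, and the existence of peaks is implicit in
Section~3 of~\cite{N}. Clearing a cell by radial projection is a standard
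device, used for instance for cellular approximation in Section~4.1
of~\cite{H}. What we add is the observation that projection from a peak
preserves the orthant. No result of~\cite{EN} or~\cite{N} is assumed.

Section~\ref{sec:cell} recalls cellular resolutions and radial projection.
Section~\ref{sec:peak} shows that sharp polytopes have peaks, and
Section~\ref{sec:main} proves the theorem and applies it to fine mixed
subdivisions.

\section{Cellular resolutions and retractions}\label{sec:cell}

Fix a field $\mathbb{K}$, and write
$x^b=x_1^{b_1}\cdots x_n^{b_n}\in\mathbb{K}[x_1,\ldots,x_n]$. Vectors are
compared coordinatewise. A \emph{lattice polytope} is a non-empty polytope with
vertices in $\mathbb{Z}^n_{\ge0}$. The relative boundary of a polytope $Q$ is
denoted by $\partial Q$.

A \emph{subdivision} of $P$ is a finite polytopal complex with union $P$. Thus
non-empty faces of cells are cells, and two cells that meet do so in a common
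face. The union of the cells in a complex $Y$ is denoted by $|Y|$.

\begin{definition}
For a lattice polytope $Q$, let $a(Q)\in\mathbb{Z}^n_{\ge0}$ have coordinates
$a_i(Q)=\max\{y_i\mid y\in Q\}$. The \emph{label} and the \emph{ideal} of $Q$
are
\[
\ell(Q)=x^{a(Q)}\qquad\textrm{and}\qquad
I_Q=\langle x^b\mid b\in Q\cap\mathbb{Z}^n\rangle .
\]
\end{definition}

The maxima are attained at vertices. So $\ell(Q)$ is the least common multiple
of the monomials of the vertices of $Q$, and also of the monomials of all its
lattice points.

Let $X$ be a subdivision into lattice polytopes, and let
$b\in\mathbb{Z}^n_{\ge0}$. The cells whose labels divide $x^b$ form a
subcomplex $X_{\le b}$. They are exactly the cells contained in the orthant
\[
C_b=\{y\in\mathbb{R}^n\mid y\le b\}.
\]
As in~\cite{N}, the criterion of Bayer and Sturmfels~\cite{BS} is taken as the
definition of a cellular resolution.

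\begin{definition}
The complex $X$, labeled by $\ell$, is a \emph{cellular resolution} of an ideal
$I$ if its vertex labels generate $I$ and every non-empty $X_{\le b}$ is
acyclic over $\mathbb{K}$. It is \emph{minimal} if, in addition, no cell shares
its label with one of its proper faces.
\end{definition}

A \emph{retraction} of a space onto a subspace is a continuous map to the
subspace that fixes it pointwise. If $r$ retracts a non-empty convex set onto
$A$, then $A$ is non-empty and contractible: for any $v\in A$, the map
$(y,t)\mapsto r((1-t)y+tv)$ contracts $A$ to $v$.

The retractions below are all built from the familiar \emph{radial projection}.

\begin{lemma}\label{lem:radial}
Let $p$ be a relative interior point of a polytope $Q$. There is a retraction
$\pi\colon Q\setminus\{p\}\to\partial Q$ of the form $\pi(y)=y+t(y)(y-p)$ with
$t(y)\ge0$.
\end{lemma}
\begin{proof}
If $Q$ is a point, both sets are empty. Otherwise write the facet inequalities
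of $Q$ in its affine hull as $f_k(y-p)\le1$ with $f_k$ linear, and put
$g(y)=\max_k f_k(y-p)$. On $Q\setminus\{p\}$ we have $0<g\le1$, with $g=1$
exactly on $\partial Q$. Take $\pi(y)=p+(y-p)/g(y)$.
\end{proof}

\section{Sharp polytopes and peaks}\label{sec:peak}

The following notions are due to Nor\'en~\cite{N}.

\begin{definition}
For a lattice polytope $Q$, let $X_Q$ be the subdivision of $Q$ cut out by all
hyperplanes $y_i=j$ with $j\in\mathbb{Z}$. Then $Q$ is
\begin{itemize}
\item[-] \emph{diced} if the vertices of $X_Q$ are the lattice points of $Q$;
\item[-] \emph{sharp} if it is diced and some cell of $X_Q$ has the same
dimension and the same label as $Q$;
\item[-] \emph{totally sharp} if every non-empty face, including $Q$, is sharp.
\end{itemize}
\end{definition}

Only one consequence of sharpness will be used.

\begin{definition}
A \emph{peak} of a lattice polytope $Q$ is a relative interior point $p$ with
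$p_i>a_i(Q)-1$ for all $i$.
\end{definition}

\begin{proposition}\label{prop:peak}
Every sharp polytope $Q$ has a peak.
\end{proposition}
\begin{proof}
Let $\tau\in X_Q$ have the dimension and the label of $Q$, and let $p$ be the
average of the vertices of $\tau$. It is a relative interior point of $\tau$,
and hence of $Q$. The maximum of $y_i$ on $\tau$ is $a_i(Q)$, and $\tau$ lies
in a unit lattice cube. So every vertex of $\tau$ has $y_i\ge a_i(Q)-1$, and at
least one has $y_i=a_i(Q)$. Averaging gives $p_i>a_i(Q)-1$.
\end{proof}

\begin{example}\label{ex:segments}
The converse fails. The segment with endpoints $(1,0)$ and $(0,2)$ has the peak
$(1/4,3/2)$. It is not diced, since the line $y_2=1$ cuts it at $(1/2,1)$.
\end{example}

\section{Subdivisions whose cells have peaks}\label{sec:main}

The key step concerns a single cell.

\begin{lemma}\label{lem:push}
Let $Q$ be a lattice polytope with a peak $p$, and let
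$b\in\mathbb{Z}^n_{\ge0}$. If $Q\not\subseteq C_b$, then $Q\cap C_b$ retracts
onto $\partial Q\cap C_b$.
\end{lemma}
\begin{proof}
Put $a=a(Q)$. As $a$ and $b$ are integral,
\[
a_i>b_i\quad\Longrightarrow\quad p_i>a_i-1\ge b_i .
\]
There is at least one such $i$, so $p\notin C_b$, and the radial projection
$\pi$ from $p$ is defined on $Q\cap C_b$. It remains to check that
$\pi(y)\in C_b$ for $y\in Q\cap C_b$. If $a_i\le b_i$, then
$\pi(y)_i\le a_i\le b_i$ because $\pi(y)\in Q$. If $a_i>b_i$, then
$y_i\le b_i<p_i$, and so $\pi(y)_i=y_i+t(y)(y_i-p_i)\le y_i\le b_i$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a subdivision of a lattice polytope $P$ in which every cell is a
lattice polytope with a peak. Then $X$, labeled by $\ell$, is a cellular
resolution of $I_P$. In particular, this holds for every subdivision of a diced
polytope into totally sharp polytopes.
\end{theorem}
\begin{proof}
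Fix $b\in\mathbb{Z}^n_{\ge0}$. Delete the cells not contained in $C_b$ from $X$
one at a time, in order of decreasing dimension. Suppose that $\sigma$ is
deleted from the current complex $Y$, leaving $Y'$. Every cell properly
containing $\sigma$ is already gone, so $Y'$ is a complex and
$\sigma\cap|Y'|=\partial\sigma$. Lemma~\ref{lem:push} retracts
$\sigma\cap C_b$ onto $\partial\sigma\cap C_b$. Glued to the identity on the
closed set $|Y'|\cap C_b$, this map retracts $|Y|\cap C_b$ onto
$|Y'|\cap C_b$.

The composite of these maps retracts the convex set $P\cap C_b$ onto
$|X_{\le b}|$. Hence $X_{\le b}$ is empty if $P\cap C_b$ is empty, and
otherwise it is non-empty and contractible, and so acyclic.

The vertex labels of $X$ lie in $I_P$. Conversely, if $b$ is a lattice point of
$P$, then $P\cap C_b$ is non-empty. So $X_{\le b}$ has a vertex, whose label
divides $x^b$. Thus the vertex labels generate $I_P$.

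In a subdivision into totally sharp polytopes all cells are sharp, and they
have peaks by Proposition~\ref{prop:peak}.
\end{proof}

\begin{example}
Let $X$ consist of the faces of the square $P$ from Section~2 of~\cite{N},
whose vertices are $(2,0,0)$, $(1,1,0)$, $(0,1,1)$, and $(1,0,1)$. For
$b=(1,1,1)$, the set $P\cap C_b$ is the triangle spanned by the last three
vertices. Projection from the peak $(4/3,1/3,1/3)$ pushes this triangle onto
the two edges of $P$ that meet at $(0,1,1)$. Their union is $|X_{\le b}|$.
\end{example}

The application to mixed subdivisions, Corollary~4.3 in~\cite{N}, can also be
proved directly. The cells need not be shown to be diced, so total
unimodularity is no longer required.

For a non-empty $S\subseteq[n]$, let
$\Delta_S=\mathrm{conv}\{\mathbf{e}_i\mid i\in S\}$. In a fine mixed
subdivision of $\Delta_{T_1}+\cdots+\Delta_{T_m}$, each maximal cell has the
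form $\Delta_{S_1}+\cdots+\Delta_{S_m}$, where $S_j\subseteq T_j$ and the
linear spaces parallel to the summands form a direct sum. A face of a Minkowski
sum is a sum of faces, so every cell has this form.

\begin{corollary}[Nor\'en]
Every fine mixed subdivision of $P=\Delta_{T_1}+\cdots+\Delta_{T_m}$, regular
or not, is a minimal cellular resolution of $I_P$.
\end{corollary}
\begin{proof}
Let $\sigma=\Delta_{S_1}+\cdots+\Delta_{S_m}$ be a cell. Let $G$ be the
bipartite graph on the nodes $1,\ldots,n$ and $s_1,\ldots,s_m$ that joins $i$
to $s_j$ when $i\in S_j$. Then $a_i(\sigma)$ is the degree of $i$. The graph is
a forest, since a cycle would give non-zero vectors
$\mathbf{e}_i-\mathbf{e}_{i'}$, parallel to distinct summands, with sum zero.

Consider a component of $G$ containing $N$ nodes of $[n]$. For each of its
edges $is_j$, let $w_{ij}>0$ be the fraction of these $N$ nodes that lie on the
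side of $i$ when the edge is removed. The branches at $s_j$ partition all $N$
nodes, and the branches at $i$ partition the $N-1$ nodes other than $i$.
Therefore
\[
\sum_{i\in S_j}w_{ij}=1\qquad\textrm{and}\qquad
\sum_{j\,:\,i\in S_j}(1-w_{ij})=1-\frac1N .
\]
Do this in every component, and put
$p=\sum_j\sum_{i\in S_j}w_{ij}\mathbf{e}_i$. By the first identity, $p$ is a
sum of relative interior points of the summands, so it is a relative interior
point of $\sigma$. By the second, $a_i(\sigma)-p_i<1$ for all $i$. Thus $p$ is
a peak, and Theorem~\ref{thm:main} applies.

The label of $\sigma$ has degree $\sum_j|S_j|=m+\dim\sigma$. It therefore
differs from the label of every proper face.
\end{proof}

When $G$ is a tree, this peak is the barycenter of the unit simplex that
Postnikov~\cite[Section~14]{P} and Oh and Yoo~\cite[Lemma~2.6]{OY} locate in a
fine mixed cell. Nor\'en uses the same simplex to verify sharpness.

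\begin{thebibliography}{9}

\bibitem{ADS}
A.~Almousa, A.~Dochtermann, and B.~Smith.
Root polytopes, tropical types, and toric edge ideals.
arXiv:2209.09851.

\bibitem{BW}
E.~Batzies and V.~Welker.
Discrete Morse theory for cellular resolutions.
\emph{J. Reine Angew. Math.} 543 (2002), 147--168.

\bibitem{BS}
D.~Bayer and B.~Sturmfels.
Cellular resolutions of monomial modules.
\emph{J. Reine Angew. Math.} 502 (1998), 123--140.

\bibitem{DJS}
A.~Dochtermann, M.~Joswig, and R.~Sanyal.
Tropical types and associated cellular resolutions.
\emph{J. Algebra} 356 (2012), 304--324.

\bibitem{EN}
A.~Engstr\"om and P.~Nor\'en.
Cellular resolutions of powers of monomial ideals.
arXiv:1212.2146.

\bibitem{H}
A.~Hatcher.
\emph{Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem{N}
P.~Nor\'en.
Slicing and dicing polytopes.
arXiv:1608.05372.

\bibitem{OY}
S.~Oh and H.~Yoo.
Triangulations of $\Delta_{n-1}\times\Delta_{d-1}$ and tropical oriented
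matroids.
arXiv:1009.4750.

\bibitem{P}
A.~Postnikov.
Permutohedra, associahedra, and beyond.
\emph{Int. Math. Res. Not.} 2009, no.~6, 1026--1106.

\end{thebibliography}

\end{document}
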